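\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\EX}{\mathbf E}
\newcommand{\PR}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\avg}{avg}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Spacings for random abelian Cayley graphs]
{The spacings between eigenvalues of random abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be an abelian group of order $n$ and let $S=-S$ be a subset of
$G\setminus\{0\}$. The {\em Cayley graph} of $(G,S)$ joins two elements of
$G$ when their difference lies in $S$. The basic example is $G=\Z/n\Z$,
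which gives the {\em circulant graphs}. The eigenvalues of the adjacency
matrix are the character sums
$$
\lambda_\chi=\sum_{a\in S}\chi(a),\qquad \chi\in\widehat G\;.
$$
Since $\lambda_\chi=\lambda_{\bar\chi}$, we keep one character from each set
$\{\chi,\bar\chi\}$. Let $V$ be the set of those kept and put $m=\#V$, so
that $n/2\le m\le n$.

In the random Cayley graph $X(G,p)$, each set $\{a,-a\}$ with $a\ne0$ is
put in $S$ independently with probability $p$. Passing to the complement,
we may assume $0<p\le 1/2$. We let $G$ run through a sequence of groups with
$n\to\infty$, and $p$ may depend on $G$. When $pn$ is large, a typical
eigenvalue is roughly Gaussian with variance $\sigma^2=p(1-p)n$. We
therefore unfold the spectrum by setting
$$
\theta_\chi=\Phi(\lambda_\chi/\sigma)\in(0,1),\qquad \chi\in V,
$$
where $\Phi$ is the standard normal distribution function.

Our concern is with these numbers on the scale $1/m$ of their mean spacing.
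For a finite union $B$ of bounded intervals and an integer $l\geq0$, put
$$
\mu_l(B)=\meas\big\{u\in[0,1]:\
\#\{\chi\in V:\theta_\chi\in u+B/m\}=l\big\}\;.
$$
We call the spectrum {\em Poissonian} if, for all $B$ and $l$,
\begin{equation}\label{poisson}
\mu_l(B)\to e^{-|B|}\frac{|B|^l}{l!}\qquad\text{in probability.}
\end{equation}
Thus the spectrum of a single typical graph, seen from a random point, looks
like a Poisson process. In particular (Lemma~\ref{lem gaps}), if
$\theta_{(1)}\le\dots\le\theta_{(m)}$ are the ordered levels and
$g_i=m(\theta_{(i+1)}-\theta_{(i)})$, then for each $s>0$
\begin{equation}\label{gaps}
\frac1m\#\{i<m: g_i>s\}\to e^{-s}\qquad\text{in probability.}
\end{equation}

Lafferty and Rockmore \cite{LR} found numerically that random $4$-regular
Cayley graphs of large cyclic groups have Poisson spacings, whereas
unstructured random regular graphs show random matrix spacings \cite{JMRR}.
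The problem of proving Poisson statistics for random Cayley graphs is a
discrete counterpart of the Berry--Tabor conjecture \cite{BT}. In this paper
we decide the question for $X(\Z/n\Z,p)$ for all $p$, and for all abelian
groups when the degree is a power of $n$.

\subsection{Results}
For circulant graphs, any growth of the degree is enough.

\begin{thm}\label{thm cyclic}
Let $G$ be cyclic or, more generally, generated by a bounded number of
elements. The spectrum of $X(G,p)$ is Poissonian if and only if
$pn\to\infty$.
\end{thm}

For general groups there is exactly one obstruction, and it is arithmetic.
We write $\varphi$ for Euler's function.

\begin{thm}\label{thm general}
Fix $0<\delta\le1$. Let $G$ run through arbitrary finite abelian groups and
let $pn\asymp n^\delta$. The following are equivalent:
\begin{enumerate}
\item The spectrum of $X(G,p)$ is Poissonian.
\item The spacing law \eqref{gaps} holds.
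\item Only $o(n)$ elements of $G$ have an order $q$ with
$\varphi(q)\le 4/\delta$.
\end{enumerate}
\end{thm}

For $p=1/2$, that is for a uniformly chosen Cayley graph of $G$, the
exceptional orders are
\begin{equation}\label{orders}
1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 8,\ 10,\ 12\;.
\end{equation}
So as $r\to\infty$, the spectrum is Poissonian for $(\Z/7\Z)^r$ and
$(\Z/9\Z)^r$, but not for $(\Z/8\Z)^r$ or $(\Z/12\Z)^r$.

The same argument gives universality for real symmetric circulant matrices,
with no smoothness assumption on the entries.

\begin{thm}\label{thm matrices}
Let $\xi_a=\xi_{-a}$, $a\in G$, be real random variables with a fixed law of
variance one, independent apart from this symmetry. Suppose that only $o(n)$
elements of $G$ have an order in the list \eqref{orders}. Then the spectrum
of the matrix $(\xi_{a-b})_{a,b\in G}$, unfolded with $\sigma^2=n$, is
Poissonian.
\end{thm}

When $pn$ is bounded, $X(G,p)$ fails for a trivial reason: it is empty with
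probability bounded below. For bounded degree it is more natural to choose
$a_1,\dots,a_d$ independently and uniformly in $G$ and to use the generators
$\pm a_i$. The eigenvalues are then
\begin{equation}\label{iid}
\lambda_\chi=\sum_{i=1}^d 2\re\chi(a_i)\;.
\end{equation}
We do not prove the exact spacing law for fixed $d$, and in particular the
$4$-regular case of \cite{LR} remains open. We do obtain any prescribed
number of correlation functions. Let $\rho_d$ be the density of
$\sum_{i\le d}2\cos 2\pi U_i$, with $U_i$ independent and uniform on
$[0,1]$. For $f\in C_c^\infty(\R^k)$ put
$$
R_k(f)=\frac1m\sum\nolimits^*
f\big(\lambda_{\chi_1},m(\lambda_{\chi_2}-\lambda_{\chi_1}),\dots,
m(\lambda_{\chi_k}-\lambda_{\chi_1})\big),
$$
the sum being over distinct nontrivial $\chi_1,\dots,\chi_k\in V$.

\begin{thm}\label{thm fixed}
For each $k\ge2$ there is $d_0(k)$ with the following property. Fix
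$d\ge d_0(k)$ and let $n\to\infty$ through primes. Then in the model
\eqref{iid}, for every $f\in C_c^\infty(\R^k)$,
$$
R_k(f)\to\int_\R\int_{\R^{k-1}}f(E,v)\rho_d(E)^k\,dv\,dE
\qquad\text{in mean square.}
$$
\end{thm}

The limit is the $k$-level correlation of independent levels with density
$\rho_d$.

\subsection{Comparison with earlier work}
The global distribution of the eigenvalues of random $G$-circulant matrices
is well understood, see Meckes \cite{Meckes}. For Gaussian entries the
eigenvalues are independent up to the symmetry, so that Poisson spacings are
immediate. Spacings in Gaussian circulant and block circulant ensembles are
discussed by Kolo\u glu, Kopp and Miller \cite{KKM}. For a graph there is no
such independence. In Theorem~\ref{thm cyclic} all $m$ eigenvalues may be
functions of barely more than $\log n$ random bits.
Theorem~\ref{thm fixed} is an analogue of VanderKam's theorem \cite{VdK} on
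flat tori, where the dimension plays the role of $d$.

The closest work in method is that of Konyagin and Schlag \cite{KS} and Cook
and Nguyen \cite{CN} on small values of random trigonometric polynomials with
independent coefficients; see also \cite{CNYZ}. They obtain local limit
theorems at polynomially small scales by showing, through repeated
differencing, that a short trigonometric sum cannot stay close to the
integers. We use this idea in section~\ref{sec:integer}, and the case of
dense circulant matrices is close to their work. Two further inputs are
needed here. For small degree, the characteristic function of a {\em single}
generator must decay like a power of the frequency. For general groups, the
distance to the integers must be found with the correct exponent. As in the
work of Rudnick and Zaharescu \cite{RZ} on lacunary sequences, we treat
degenerate tuples by separating the dominant terms of a sum from those which
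are smaller by a power.

\subsection{Plan of the paper}
Section~\ref{sec:sums} contains the exponential sum estimates used for small
degree, and section~\ref{sec:integer} the Diophantine estimate used for large
degree. In section~\ref{sec:criterion} we reduce \eqref{poisson} to bounds on
characteristic functions. These are checked in sections~\ref{sec:large}
and~\ref{sec:small}. Section~\ref{sec:multiple} shows that the exceptional
orders produce multiple eigenvalues, which completes the proof of
Theorem~\ref{thm general}.

\section{Exponential sums}\label{sec:sums}

We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and
$|t|$ for the maximum norm of a vector. We often use
$4\|x\|\le|e(x)-1|\le2\pi\|x\|$. Averages over $G$ are denoted by $\avg$.

Given characters $\chi_s=e(\alpha_s)$, with $\alpha_s:G\to\R/\Z$, we study
\begin{equation}\label{F}
F(a)=\sum_{s=1}^k2\re\big(z_s\chi_s(a)\big),\qquad M(F)=\avg_a e(F(a))\;.
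\end{equation}
The numbers $|z_s|$ are the {\em amplitudes} of $F$. When $z=t\in\R^k$ we
write $F=F_t$. The tuple $(\chi_s)$ is {\em admissible} if the $2k$
characters $\chi_s,\bar\chi_s$ are distinct. In that case
\begin{equation}\label{orth}
\avg F=0,\qquad \avg F^2=2\sum_s|z_s|^2\;.
\end{equation}

The difference $\Delta_hF(a)=F(a+h)-F(a)$ is again of the form \eqref{F},
with $z_s$ multiplied by $\chi_s(h)-1$. Let $A\subset G$ be nonempty, and let
$h=b-b'$ with $b,b'$ independent and uniform in $A$. We call $h$ a {\em random
difference from} $A$. Averaging $e(F(a+b))$ over $b$ and applying
Cauchy--Schwarz gives van der Corput's inequality
$|M(F)|^2\le\EX_h|M(\Delta_hF)|$. Hence for independent random differences
$h_1,\dots,h_R$ from any sets,
\begin{equation}\label{vdc}
|M(F)|^{2^R}\le\EX\,|M(\Delta_{h_1}\cdots\Delta_{h_R}F)|\;.
\end{equation}
We will take for $A$ a Bohr set. Two elementary facts are used throughout.
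By the box principle, for $0<\rho\le1/2$ the set where
$\|\alpha_s\|\le\rho$ for all $s\le k$ has density $\gg_k\rho^k$. Also, if
$e(\alpha)$ has order $q$, then any set $\{\|\alpha-y\|\le\eta\}$ has density
at most $2\eta+1/q$.

\subsection{Bounded amplitudes}

\begin{lem}\label{lem bounded}
Given $k$ and $T_0\ge1$, there are $c,Q>0$ such that
$|M(F_t)|\le\exp(-c|t|^2)$ for $|t|\le T_0$, for every admissible $k$-tuple
of characters of order at least $Q$.
\end{lem}

\begin{proof}
Let $A$ be the set where $\|\alpha_s\|\le1/(8\pi kT_0)$ for all $s$. Its
density is at least some $\nu=\nu(k,T_0)>0$, and $|\Delta_hF_t|\le1/2$ for
$h\in A$. Since $1-\cos2\pi y\ge8y^2$ for $|y|\le1/2$, \eqref{orth} gives
\begin{align*}
1-|M(F_t)|^2&=\avg_{h,a}\big(1-\cos2\pi\Delta_hF_t(a)\big)\\
&\ge16\sum_st_s^2\avg_h 1_A(h)|\chi_s(h)-1|^2\;.
\end{align*}
If $Q\ge4/\nu$, the set where $\|\alpha_s\|\le\nu/8$ has density at most
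$\nu/2$. So each average in the last sum is $\gg\nu^3$.
\end{proof}

\subsection{Large amplitudes}
We first treat one character.

\begin{lem}\label{lem one}
For $0<\epsilon\le1/2$ there is $c>0$ such that
$M(2\re z\chi)\ll_\epsilon|z|^{-c}$ whenever $|z|\ge1$ and $\chi$ has order
$q\ge|z|^\epsilon$.
\end{lem}

\begin{proof}
We may assume that $Z=|z|$ is large. Let $\chi=e(\alpha)$,
$R=\lceil4/\epsilon\rceil$ and $\eta=Z^{-\epsilon/(4R)}$, and define $\rho$ by
$Z\rho^R=Z^{\epsilon/2}$. Then $\rho\eta\ge Z^{-\epsilon/2}\ge1/q$. A random
difference $h$ from $\{\|\alpha\|\le\rho\}$ therefore satisfies
$\rho\eta\le\|\alpha(h)\|\le2\rho$ with probability $1-O(\eta)$.

After $R$ such differences, with probability $1-O(\eta)$ the new coefficient
$z'$ satisfies $Z^{\epsilon/4}\le|z'|\ll Z^{\epsilon/2}$. Now
$M(2\re z'\chi)$ is a Riemann sum with $q$ nodes for a Bessel integral, so
$$
M(2\re z'\chi)=J_0(4\pi|z'|)+O(|z'|/q)\ll Z^{-\epsilon/8}\;.
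$$
The lemma follows from \eqref{vdc}.
\end{proof}

Define the {\em height} of a pair of characters by
$$
H(\chi,\chi')=\min\{\max(|u|,|v|):\ (u,v)\in\Z^2\setminus\{0\},\
\chi^u\chi'^v=1\}\;.
$$
The next lemma is the main estimate. Only relations between {\em two}
characters enter its hypothesis.

\begin{lem}\label{lem main}
Given $k$ and $0<\epsilon\le1/2$, there are $\kappa,c\in(0,1)$ and $T_0\ge2$
with the following property. Let $F$ be as in \eqref{F}, with
$T=|z_1|=\max_s|z_s|\ge T_0$. Suppose that $\chi_1$ has order at least
$T^\epsilon$, and that for each $s\ge2$ one of the following holds:
\begin{enumerate}
\item[(a)] $H(\chi_1,\chi_s)\ge T^\epsilon$;
\item[(b)] $|z_s|\le T^\kappa$.
\end{enumerate}
Then $|M(F)|\le T^{-c}$.
\end{lem}

\begin{proof}
Put $R_1=\lceil2/\epsilon\rceil$, $\kappa=1/(6kR_1)$ and
$\eta=T^{-3\kappa}\ge T^{-\epsilon}$. We remove each term $s\ge2$ by
differencing, while keeping the first term large.

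In case (a), take $R_1$ random differences from $\{\|\alpha_s\|\le\rho\}$,
where $\rho=T^{-\epsilon}$. They reduce $|z_s|$ to $O(T^{-1})$. Majorize the
indicator functions of $\|\alpha_1-y\|\le\eta$ and of $\|\alpha_s\|\le\rho$ by
multiples of Fej\'er kernels, of degrees less than $T^\epsilon$ and with
constant terms $O(\eta)$ and $O(\rho)$. By (a), only the constant term of the
product survives averaging over $G$. So the two conditions hold together with
density $O(\eta\rho)$, uniformly in $y$. It follows that each of these
differences has $\|\alpha_1(h)\|\le\eta$ with probability $O(\eta)$.

In case (b), take one random difference from $\{\|\alpha_s\|\le\rho\}$, where
now $\rho=T^{-2\kappa}$. It reduces $|z_s|$ to $O(T^{-\kappa})$. As $\chi_1$
has order at least $1/\eta$, the probability that $\|\alpha_1(h)\|\le\eta$ is
$O(\eta/\rho)=O(T^{-\kappa})$.

We have used $R\le kR_1$ differences, and each multiplies every amplitude by
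at most $2$. So with probability $1-O(T^{-\kappa})$ the differenced function
is $2\re(z\chi_1)+O(T^{-\kappa})$, where
$$
T^{1/2}\le T\eta^R\le|z|\le2^RT\;.
$$
For large $T$, Lemma~\ref{lem one} applies with $\epsilon/2$ in place of
$\epsilon$, and \eqref{vdc} finishes the proof.
\end{proof}

\subsection{Groups of prime order}
When $n$ is prime, no hypothesis on heights is needed. This will be used only
for Theorem~\ref{thm fixed}.

\begin{lem}\label{lem ball}
Let $n$ be prime and $K\ge2$. Let $P=\sum_{i=1}^Kw_i\psi_i$ with distinct
characters $\psi_i$, and let $W=\max|w_i|>0$. For $1/n\le\eta\le1$, the set
$\{|P|\le\eta W\}$ has density $O_K(\eta^c)$, where $c=c(K)>0$.
\end{lem}

\begin{proof}
Say $|w_1|=W$, and let $\nu$ be the density in question. By repeated
Cauchy--Schwarz, for a proportion at least $\nu^{2^{K-1}}$ of all
$(a,h_2,\dots,h_K)$, the set contains every point $a+\sum_{i\in I}h_i$ with
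$I\subset\{2,\dots,K\}$. The operator $P\mapsto P(\cdot+h_i)-\psi_i(h_i)P$
annihilates $\psi_i$. Applying all of these operators and evaluating at $a$,
we find
$$
\prod_{i=2}^K|\psi_1(h_i)-\psi_i(h_i)|\le2^{K-1}\eta\;.
$$
So some factor is at most $2\eta^{1/(K-1)}$. Since $\psi_1\bar\psi_i$ has
order $n$, this happens for a proportion $O(\eta^{1/(K-1)})$ of the tuples.
\end{proof}

\begin{lem}\label{lem prime}
Let $n$ be prime, let $(\chi_s)$ be an admissible $k$-tuple, and suppose that
$T=\max|z_s|$ lies in $[1,n^2]$. Then $M(F)\ll_kT^{-c}$, where $c=c(k)>0$.
\end{lem}

\begin{proof}
Assume $T$ is large and put $\beta_0=1/(4k(k+2))$. For fixed
$0<\beta\le\beta_0$, take a random difference $h$ from the set where
$\|\alpha_s\|\le T^{-\beta}/(4\pi)$ for all $s$. This set has density
$\gg T^{-k\beta}$, and $T^{-(k+1)\beta}\ge1/n$. So with probability
$1-O(T^{-\beta})$,
$$
T^{-(k+1)\beta}\le|\chi_s(h)-1|\le T^{-\beta}\qquad\text{for all }s\;.
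$$
By \eqref{vdc}, some such $h$ has
$|M(F)|^2\le|M(\Delta_hF)|+O(T^{-\beta})$. Call the replacement of $F$ by
$\Delta_hF$ a {\em step of size} $\beta$. It suffices to obtain a power saving
after a bounded number of steps.

First take steps of size $\beta_0$ until the largest amplitude lies in
$[T^{\beta_0},T^{(k+2)\beta_0}]$. Next consider the $k+1$ values
$\beta=\beta_0(2k+4)^{-i}$, $1\le i\le k+1$. The corresponding intervals
$(T^{\beta/2},T^{(k+2)\beta}]$ are disjoint and lie below $T^{\beta_0}$.
Choose one which contains no amplitude, and take a step of that size $\beta$.
Every amplitude is now either at most $T^{-\beta/2}$ or in
$[T^\beta,T^{1/(4k)}]$, and the second case occurs. We drop the terms of the
first kind, at a cost $O(T^{-\beta/2})$.

By the box principle there is $h\ne0$ with $\chi_s(h)=e(\omega_s)$ and
$|\omega_s|\ll n^{-1/k}\le T^{-1/(2k)}$ for all $s$. No $\omega_s$ vanishes,
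as $n$ is prime. Put $Z=\max|z_s\omega_s|\ll T^{-1/(4k)}$ and
$J=\lceil T^{\beta/4}/Z\rceil$. Since $|z_s|\omega_s^2\le Z^2T^{-\beta}$, for
$0\le j<J$ we have
$$
F(a+jh)=F(a)+jP(a)+O(T^{-\beta/2}),\qquad
P=\sum_s2\re(2\pi i\omega_sz_s\chi_s)\;.
$$
By Lemma~\ref{lem ball}, $ZT^{-\beta/8}\le|P(a)|\le1/2$ outside a set of $a$
of density $O(T^{-c'})$, for some $c'>0$. For such $a$, summing the geometric
series shows that the mean of $e(F(a+jh))$ over $j$ is $O(T^{-\beta/8})$. Now
average over $a$.
\end{proof}

\section{The distance to the integers}\label{sec:integer}

For a real function $F$ on $G$ put
$$
\D(F)=\big(\avg_a\|F(a)\|^2\big)^{1/2}\;.
$$
This is subadditive and at most $\max|F|$, and $\D(\Delta_hF)\le2\D(F)$. For
an admissible $k$-tuple, \eqref{orth} gives
\begin{equation}\label{Dsmall}
\D(F)^2=2\sum_s|z_s|^2\qquad\text{if }\max_s|z_s|\le\frac1{4k}\;.
\end{equation}
In this section $g\ge2$ is a fixed integer and $\gamma=1/(g-1)$.

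\begin{lem}\label{lem Done}
If $\chi$ has order $q$ with $\varphi(q)\ge2g$, and $|z|\ge1$, then
$\D(2\re z\chi)\gg_g|z|^{-\gamma}$.
\end{lem}

\begin{proof}
Write $\eta=\D(2\re z\chi)$, and fix $Q$ with $(4\pi/Q)^\gamma\le1/2$.

Suppose first that $q\ge Q$. There is $h$ with $\chi(h)=e(x)$ and
$1/Q\le x\le2/Q$. Then $w=|\chi(h)-1|$ lies in $[4/Q,4\pi/Q]$. Let $R$ be
least with $|z|w^R\le1/4$. We have $|z|w^R\ge1/Q$, so \eqref{Dsmall} applied
after $R$ differences gives $2^R\eta\ge1/Q$. On the other hand
$2^R\le w^{-\gamma R}\le(Q|z|)^\gamma$, and the bound follows.

Now let $q<Q$ and $\zeta=e(1/q)$. Each number $z\zeta^j+\bar z\zeta^{-j}$ is
within $\sqrt q\,\eta$ of an integer $b_j$. Define $\omega\in\Q(\zeta)$ by
$$
\sum_\tau\tau(\omega)\tau(\zeta)^j=b_j,\qquad0\le j<\varphi(q),
$$
where $\tau$ runs over the complex embeddings of $\Q(\zeta)$. This is possible
because the trace form is nondegenerate, and $\omega$ has denominator bounded
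in terms of $q$. Inverting the Vandermonde matrix $(\tau(\zeta)^j)$, we get
$\omega=z+O(\eta)$ and $\bar\omega=\bar z+O(\eta)$, while
$\tau(\omega)=O(\eta)$ for the other $\varphi(q)-2$ embeddings. We may assume
that $\eta$ is below a small constant. Then $\omega\ne0$, and its norm gives
$$
1\ll|z|^2\eta^{\varphi(q)-2}\le|z|^2\eta^{2g-2}\;.\qedhere
$$
\end{proof}

\begin{lem}\label{lem Dmany}
Given $k$, $g$ and $0<\epsilon\le1$, there is $H_0\ge1$ with the following
property. Let $\chi_1,\dots,\chi_k$ have orders $q_s$ with
$\varphi(q_s)\ge2g$, and suppose that $\chi_s\ne\chi_l^u$ whenever $s\ne l$
and $|u|\le H_0$. Then for all $t\in\R^k\setminus\{0\}$,
$$
\D(F_t)\gg_{k,g,\epsilon}\min\big(|t|,|t|^{-\gamma-\epsilon}\big)\;.
$$
\end{lem}

\begin{proof}
The tuple is admissible, so \eqref{Dsmall} covers $|t|\le1/(4k)$. Since
$\D(NF)\le N\D(F)$ for positive integers $N$, it remains to treat the case
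where $T=|t|$ exceeds a large constant. Say $T=|t_1|$.

We claim that for each $l\ge2$ there is $h_l\in G$ with
$$
|\chi_1(h_l)-1|\ge1,\qquad|\chi_l(h_l)-1|\le2\pi/H_0\;.
$$
If $\chi_1$ is nontrivial on $\ker\chi_l$, we can take $h_l$ in this kernel.
Otherwise $\chi_1=\chi_l^u$ with $H_0<|u|\le q_l/2$. In that case choose $h_l$
with $\chi_l(h_l)=e(j/q_l)$, where $j=\lceil q_l/(4|u|)\rceil$. Then
$j|u|/q_l\in[1/4,3/4]$ and $j/q_l\le1/|u|$, which proves the claim.

Let $R=\lfloor\epsilon\log_2T/(2k)\rfloor$ and
$H_0=2\pi\cdot2^{16k/\epsilon}$. For large $T$ we have
$2^{kR}\le T^{\epsilon/2}$ and $(2\pi/H_0)^R\le T^{-4}$. Apply each
$\Delta_{h_l}$ to $F_t$ exactly $R$ times, and call the result $F'$. Its first
amplitude lies in $[T,T^{1+\epsilon/2}]$, and the others are at most
$T^{-5/2}$. By Lemma~\ref{lem Done}, and since $\gamma\le1$,
$$
T^{\epsilon/2}\D(F_t)\ge\D(F')\ge cT^{-\gamma-\epsilon/2}-2kT^{-5/2}
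\gg T^{-\gamma-\epsilon/2}\;.\qedhere
$$
\end{proof}

\section{A criterion for Poisson statistics}\label{sec:criterion}

Eigenvalues attached to related characters can coincide with probability much
larger than $1/m$. The following criterion lets us avoid estimating
tuples which contain many related pairs.

Let $x_\chi$, $\chi\in V$, be real random variables, and put
$\theta_\chi=\Phi(x_\chi)$. Suppose we are given $V'\subset V$ with
$\#V'\sim m$, and a set of $o(m^2)$ unordered pairs of distinct elements of
$V'$, which we call {\em linked}. A tuple of distinct elements of $V'$ is {\em
free} if no two entries are linked. An {\em extension} of a free tuple is
obtained by appending one $\chi'\in V'$ which is linked to some entry. Its
entries are necessarily distinct. For any tuple we write
$$
\psi(y)=\EX\,e\Big(\sum_sy_sx_{\chi_s}\Big)\;.
$$

\begin{prop}\label{prop criterion}
Suppose that the following hold for each fixed $k\ge1$.
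\begin{enumerate}
\item[(A)] For each $y\in\R^k$, $\psi(y)\to\exp(-2\pi^2\sum y_s^2)$ uniformly
over free $k$-tuples.
\item[(B)] For each $C>0$, with the maximum taken over free $k$-tuples,
$$
\lim_{R\to\infty}\limsup_{n\to\infty}\ \max\int_{R\le|y|\le Cm}|\psi(y)|\,dy=0\;.
$$
\item[(C)] Each extension of a free $k$-tuple can be assigned a number
$L\in[1,m]$ so that
$$
\int_{|y|\le m}\int_{|y'|\le L}|\psi(y,y')|\,dy'\,dy\ll_k1,
\qquad\sum_{\rm extensions}\frac1L=o(m^k)\;.
$$
\end{enumerate}
Then \eqref{poisson} holds.
\end{prop}

\begin{proof}
Discarding $V\setminus V'$ changes $\mu_l(B)$ by at most
$|B|\,\#(V\setminus V')/m=o(1)$, so we count only $\chi\in V'$. Fix distinct
$u_1,u_2\in(0,1)$. Put $E_i=\Phi^{-1}(u_i)$, $W_i=\Phi^{-1}(u_i+B/m)$ and
$W=W_1\cup W_2$. For large $n$ the $W_i$ are disjoint, and the endpoints of
$m(W_i-E_i)$ converge to those of $B/\Phi'(E_i)$.

\medskip
\noindent{\bf Step 1:} {\em For $i_1,\dots,i_k\in\{1,2\}$, uniformly over free
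tuples,}
\begin{equation}\label{local}
\PR(x_{\chi_s}\in W_{i_s}\text{ for all }s)=(|B|^k+o(1))\,m^{-k}\;.
\end{equation}
Let $f_1,\dots,f_k$ be continuous integrable functions with compactly
supported Fourier transforms. By Fourier inversion,
\begin{equation}\label{inversion}
m^k\,\EX\prod_sf_s\big(m(x_{\chi_s}-E_{i_s})\big)
=\int\psi(y)\prod_s\widehat f_s(y_s/m)e(-y_sE_{i_s})\,dy\;.
\end{equation}
By (A) and (B), this tends uniformly to $\prod_s\widehat f_s(0)\Phi'(E_{i_s})$.
The indicator function of an interval $I_s$ lies between two such functions
$f_s^-\le f_s^+$ whose integrals are as close as we like to $|I_s|$ (the
Beurling--Selberg functions \cite{Vaaler}). Moreover
$$
\prod_sf_s^+-\sum_s(f_s^+-f_s^-)\prod_{l\ne s}f_l^+
\le\prod_s1_{I_s}\le\prod_sf_s^+\;.
$$
This proves \eqref{local}.

\medskip
\noindent{\bf Step 2:} {\em The expected number of extensions of free
$k$-tuples with all $k+1$ values in $W$ is $o(1)$.}

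Every point of $W$ is within $O(1/m)$, hence within $O(1/L)$, of $E_1$ or
$E_2$. Apply Fourier inversion as in \eqref{inversion}, using majorants with
transforms supported in $[-1,1]$, and dilating the last variable by $L$ in
place of $m$. By the first part of (C), a given extension has all its values
in $W$ with probability $O(m^{-k}L^{-1})$. Now sum, using the second part.

\medskip
\noindent{\bf Step 3:} {\em Conclusion.}

Let $N_i$ count the $\chi\in V'$ with $x_\chi\in W_i$. Let $N_i^*$ count those
among them which are not linked to any $\chi'$ with $x_{\chi'}\in W$. By Step 2
with $k=1$, $\EX(N_i-N_i^*)\to0$.

The mixed factorial moment of $(N_1^*,N_2^*)$ of order $(k_1,k_2)$ counts
certain free tuples of length $k=k_1+k_2$ with values in
$W_1^{k_1}\times W_2^{k_2}$. Any such free tuple which it omits has an
extension with all values in $W$. There are $(1+o(1))m^k$ free tuples, so by
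Steps 1 and 2 this moment tends to $|B|^k$. By the method of moments,
$(N_1^*,N_2^*)$, and hence $(N_1,N_2)$, converges in law to a pair of
independent Poisson variables of mean $|B|$.

Finally we integrate over $u_1$ and $u_2$. Bounded convergence shows that
$\EX\mu_l(B)$ tends to $e^{-|B|}|B|^l/l!$ and that $\EX\mu_l(B)^2$ tends to its
square. This gives \eqref{poisson}.
\end{proof}

We also record the standard passage from empty intervals to spacings.

\begin{lem}\label{lem gaps}
The relation \eqref{poisson} implies \eqref{gaps}.
\end{lem}

\begin{proof}
Put $v(s)=\mu_0((0,s])$. Then
$$
v(s)=\frac1m\sum_{i<m}\max(g_i-s,0)+\theta_{(1)}+1-\theta_{(m)}+O(s/m)\;.
$$
So for fixed $0<h<s$, the left side of \eqref{gaps} lies between
$(v(s)-v(s+h))/h$ and $(v(s-h)-v(s))/h$, up to $o(1)$. Let $n\to\infty$ and
then $h\to0$.
\end{proof}

\section{Graphs of large degree}\label{sec:large}

Recall that $\widehat G$ is isomorphic to $G$, so that condition (3) of
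Theorem~\ref{thm general} may be read as a statement about characters.

\begin{prop}\label{prop large}
Let $0<\delta\le1$ and $pn\gg n^\delta$. If condition {\rm(3)} of
Theorem~\ref{thm general} holds, then the spectrum of $X(G,p)$ is Poissonian.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop criterion} to $x_\chi=\lambda_\chi/\sigma$. Let
$V'$ consist of the $\chi\in V$ whose order $q$ has $\varphi(q)>4/\delta$.
Equivalently, $\varphi(q)\ge2g$ with $g=\lfloor2/\delta\rfloor+1$. Any tuple of
distinct elements of $V'$ is admissible. Link two elements if one is the
$u$-th power of the other for some $|u|\le\log n$. There are $O(m\log n)$
linked pairs, and hence $O(m^k\log n)$ extensions of free $k$-tuples.

The variable $\sum t_s\lambda_{\chi_s}$ is a sum of independent terms. The set
$\{a,-a\}$, if chosen, contributes $F_t(a)$ when $2a\ne0$ and $F_t(a)/2$ when
$2a=0$. Only $o(n)$ elements have $2a=0$. So for fixed $y$, by \eqref{orth},
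$\sum y_sx_{\chi_s}$ has mean $o(1)$, variance $\sum y_s^2+o(1)$ and terms of
size $O(1/\sigma)$. The central limit theorem gives (A).

For $p\le1/2$ we have $|1-p+pe(v)|\le\exp(-4p\|v\|^2)$. Also
$\|v/2\|\ge\|v\|/2$. Multiplying over the sets $\{a,-a\}$, and allowing a
factor $2$ for the missing term $a=0$, we find for every tuple
\begin{equation}\label{psiD}
|\psi(y)|\le2\exp\big(-\sigma^2\D(F_{y/\sigma})^2\big)\;.
\end{equation}
With $\gamma=1/(g-1)$, the choice of $g$ gives
$$
\delta-(2-\delta)\gamma=\frac{\delta g-2}{g-1}>0\;.
$$
Fix $0<\epsilon\le1$ so small that $2c:=\delta-(2-\delta)(\gamma+\epsilon)$ is
positive. If $|y|\le Cm$ then $|y|/\sigma\ll n^{1-\delta/2}$. So for large $n$,
Lemma~\ref{lem Dmany} shows that every free tuple satisfies
\begin{equation}\label{Dlower}
\sigma\D(F_{y/\sigma})\gg\min(|y|,n^c),\qquad|y|\le Cm\;.
\end{equation}
Together with \eqref{psiD}, this gives (B).

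For (C) take $L=(\log n)^2$, so that $\sum1/L=O(m^k/\log n)$. If
$|y|\le n^{\delta/4}$ and $|y'|\le L$, all $k+1$ amplitudes are $o(1)$. Then
\eqref{Dsmall} and \eqref{psiD} give $|\psi(y,y')|\le2\exp(-2|y|^2-2y'^2)$. If
$n^{\delta/4}<|y|\le m$, we note that the appended term changes the left side
of \eqref{Dlower} by at most $2L$. Hence $\psi(y,y')\ll\exp(-n^{c'})$ for some
$c'>0$. The integral in (C) is therefore bounded.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm matrices}:}
Now $\lambda_\chi=\sum_a\xi_a\chi(a)$. We repeat the last proof with
$\delta=1$. Condition (A) follows from Lindeberg's theorem. Let $\omega$ be the
difference of two independent copies of $\xi_a$. Then
$$
|\EX\,e(\xi_av)|^2=\EX\cos2\pi\omega v\le\exp(-8\,\EX\|\omega v\|^2),
$$
so in place of \eqref{psiD} we have
$$
|\psi(y)|\le\exp\big(-\sigma^2\,\EX\,\D(F_{\omega y/\sigma})^2\big)\;.
$$
There is $C_1$ such that $1/C_1\le|\omega|\le C_1$ with positive probability.
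On this event the lower bounds for $\D$ used above hold uniformly, and (B) and
(C) follow as before. \qed

\section{Graphs of small degree}\label{sec:small}

In the model \eqref{iid}, independence of the generators gives
\begin{equation}\label{power}
\EX\,e\Big(\sum_st_s\lambda_{\chi_s}\Big)=M(F_t)^d\;.
\end{equation}

\subsection{Growing degree}
Suppose $G$ is generated by $r$ elements. For $v\ne0$, an equation
$\chi^v=\chi_0$ has at most $|v|^r$ solutions $\chi$. In particular, at most
$Q^{r+1}$ characters have order at most $Q$.

\begin{prop}\label{prop small}
Let $r$ be fixed, $d\to\infty$ and $d\le n^{1/3}$. Then the spectrum
\eqref{iid}, unfolded with any $\sigma\sim\sqrt{2d}$, is Poissonian.
\end{prop}

\begin{proof}
Put $\epsilon=1/(2r+6)$ and $x_\chi=\lambda_\chi/\sigma$. Let $V'$ consist of
the $\chi\in V$ of order greater than $n^\epsilon$, so that $\#V'\sim m$. Link
$\chi$ and $\chi'$ if $H(\chi,\chi')\le n^\epsilon$. For $\chi\in V'$ and
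$H\le n^\epsilon$, a relation $\chi^u\chi'^v=1$ with $\max(|u|,|v|)=H$ has
$v\ne0$. Hence
\begin{equation}\label{count}
\#\{\chi':H(\chi,\chi')=H\}\le8H^{r+1}\;.
\end{equation}
In particular there are $o(m^2)$ linked pairs. By \eqref{orth} we have
$M(F_t)=1-4\pi^2\sum t_s^2+O(|t|^3)$, and so \eqref{power} gives (A).

For an extension $(\chi_1,\dots,\chi_k,\chi')$ set
$$
H=\min_sH(\chi_s,\chi')\le n^\epsilon,\qquad L=\sigma H^{r+3}\;.
$$
Then $H^{r+3}\le n^{1/2}$, so $L\le m$ for large $n$. By \eqref{count},
$$
\sum_{\rm extensions}\frac1L\ll\frac{m^k}\sigma\sum_{H\ge1}H^{-2}=o(m^k)\;.
$$

We claim that there are $c>0$ and $T_0\ge2$, depending only on $k$ and $r$,
such that
\begin{equation}\label{decay}
|M(F_t)|\le T^{-c}\qquad\text{when }T_0\le T=|t|\le n\;.
\end{equation}
This is asserted for free tuples, and also for extensions provided that the
last coordinate $t'$ of $t$ satisfies $|t'|\le H^{r+3}$.

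For a free tuple all orders and heights exceed $n^\epsilon\ge T^\epsilon$, so
Lemma~\ref{lem main} applies directly. For an extension, let $\kappa$ be the
constant of that lemma for $k+1$ and $\epsilon$. We distinguish two cases.

If $H^{r+3}\le T^\kappa$, the largest amplitude belongs to one of
$\chi_1,\dots,\chi_k$. The others among these satisfy (a), and $\chi'$
satisfies (b).

If $H^{r+3}>T^\kappa$, all orders and all pairwise heights of the $k+1$
characters are at least $H>T^{\kappa/(r+3)}$. We then apply the lemma with
$\kappa/(r+3)$ in place of $\epsilon$, using (a) only. This proves
\eqref{decay}.

Now substitute $y=\sigma t$ in the integrals of (B) and (C). For large $n$, the
ranges of integration satisfy $|t|\le n$ and $|t'|\le H^{r+3}$. Where
$|t|\le T_0$, Lemma~\ref{lem bounded} and \eqref{power} give
$|\psi(y)|\le\exp(-c'|y|^2)$. By \eqref{decay}, the remaining range contributes
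at most
$$
\sigma^K\int_{t\in\R^K,\ |t|\ge2}|t|^{-cd}\,dt=o(1),
$$
where $K$ is $k$ or $k+1$. Thus (B) and (C) hold.
\end{proof}

\subsection{Proof of Theorem~\ref{thm cyclic}}
If $pn$ is bounded along a subsequence, then $S$ is empty with probability
bounded below, and \eqref{poisson} fails.

Let $pn\to\infty$. By splitting the sequence, we may assume that either
$pn\ge n^{1/4}$ throughout or $pn<n^{1/4}$ throughout. In the first case
Proposition~\ref{prop large} applies with $\delta=1/4$, since only $O_r(1)$
characters have an order $q$ with $\varphi(q)\le16$.

In the second case, with probability $1-o(1)$ the set $S$ has no element of
order two and $\#S=2d$ with $2d\sim pn\sim\sigma^2$. Given this event and the
value of $d$, the set $S$ is uniformly distributed among such sets. Its law is
that of $\{\pm a_1,\dots,\pm a_d\}$ conditioned on these $2d$ elements being
distinct, an event of probability $1-O_r(d^2/n)=1-o(1)$.
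Proposition~\ref{prop small} holds for every sequence of such $d$, hence
uniformly in $d$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm fixed}}
By Lemma~\ref{lem prime} we can choose $d_0\ge3$ so that, for fixed $d\ge d_0$
and all admissible tuples of length at most $2k$,
\begin{equation}\label{dominate}
|M(F_t)|^d\ll(1+|t|)^{-2k-1},\qquad|t|\le n^2\;.
\end{equation}
Fourier inversion and \eqref{power} give
$$
\EX R_k(f)=\frac1{m^k}\sum\nolimits^*\int_{\R^k}
\widehat f\Big(t_1+\dots+t_k,\frac{t_2}m,\dots,\frac{t_k}m\Big)M(F_t)^d\,dt\;.
$$
The range $|t|>n^2$ contributes $o(1)$, by the rapid decay of $\widehat f$.

All but $o(m^k)$ tuples satisfy no relation $\prod\chi_s^{u_s}=1$ with
$0<|u|\le\log n$. For these, Weyl's criterion shows that
$M(F_t)\to\prod_sJ_0(4\pi t_s)$ for each $t$, uniformly in the tuple. Now
$J_0(4\pi t)^d$ is the Fourier transform of $\rho_d$. So by \eqref{dominate}
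and dominated convergence,
\begin{align*}
\EX R_k(f)&\to\int\widehat f(t_1+\dots+t_k,0,\dots,0)
\prod_sJ_0(4\pi t_s)^d\,dt\\
&=\iint f(E,v)\rho_d(E)^k\,dv\,dE\;.
\end{align*}

The second moment of $R_k(f)$ is a sum over pairs of tuples. The same
computation with $2k$ characters shows that the disjoint pairs contribute the
square of the modulus of this limit, up to $o(1)$. If two contributing tuples
overlap, their union has $K$ elements with $k\le K<2k$, and all $K$ eigenvalues
are within $O(1/m)$ of each other. Such pairs therefore contribute
$O(m^{-1}\EX R_K(f_K))$ for a fixed nonnegative $f_K\in C_c^\infty(\R^K)$. This
is $O(1/m)$, by the computation of the mean with $K$ in place of $k$. Hence the
variance tends to zero. \qed

\section{Multiple eigenvalues}\label{sec:multiple}

In Theorem~\ref{thm general}, (3) implies (1) by
Proposition~\ref{prop large}, and (1) implies (2) by Lemma~\ref{lem gaps}. The
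law \eqref{gaps} allows only $o(m)$ of the spacings to vanish. So the next
proposition completes the proof.

\begin{prop}
Let $pn\asymp n^\delta$ and suppose that condition {\rm(3)} fails. Then there
is $c>0$ such that, along a subsequence and with probability at least $c$, the
numbers $\lambda_\chi$, $\chi\in V$, take at most $m-cn$ distinct values.
\end{prop}

\begin{proof}
Pass to a subsequence on which $\gg n$ characters have one fixed order $q$ with
$\varphi(q)\le4/\delta$. We take $q=2$ if this is possible. Otherwise only
$o(n)$ elements of $G$ satisfy $2a=0$. Let $\mathcal O$ be the ring of integers
of $\Q(\cos2\pi/q)$. It is a lattice of rank
$\ell=\max(1,\varphi(q)/2)\le2/\delta$.

Call $S$ {\em typical} if $\#S\le2pn$ and if, for all $\chi,\chi'$ of order $q$,
at least a third of each coset of $\ker\chi\cap\ker\chi'$ lies outside $S$.
There are at most $n^2q^2$ such cosets, each with at least $n/q^2$ elements. As
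$p\le1/2$, Chernoff's inequality shows that $S$ is typical with probability
$1-o(1)$. In the first three steps we fix a typical $S$.

\medskip
\noindent{\bf Step 1:} {\em Many eigenvalues lie in a box with $O(n)$ lattice
points.}

If $\chi$ has order $q$, then $\lambda_\chi\in\mathcal O$, and its conjugates are
the $\lambda_{\chi^u}$ with $(u,q)=1$. By Parseval's identity,
$\sum_\chi\lambda_\chi^2=n\#S\le2pn^2$. So on at least half of the orbits
$\{\chi^u:(u,q)=1\}$, all the eigenvalues are $O(\sqrt{pn})$. Choose one element
of $V$ from each of these orbits, and call the resulting set $U$. Then
$\#U\gg n$. In a fixed basis of $\mathcal O$, the $\lambda_\chi$ with $\chi\in U$
lie in a cube of side $O(\sqrt{pn})$. This cube has
$O(n^{\delta\ell/2})=O(n)$ lattice points.

If $q=2$ it has only $O(\sqrt n)$ points, and the proposition is proved. We now
assume $q>2$.

\medskip
\noindent{\bf Step 2:} {\em Many pairs of eigenvalues can be made equal by
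boundedly many new generators.}

For distinct $\chi,\chi'\in U$ put $f(a)=2\re\chi(a)-2\re\chi'(a)\in\mathcal O$.
Since $\sum_af(a)=0$, the additive semigroup generated by $f(G)$ is a group
$\Lambda$. The two characters generate different subgroups of the same order, so
there is $h\in\ker\chi'$ with $\chi(h)\ne1$. The numbers
$$
f(a+h)-f(a)=2\re\big((\chi(h)-1)\chi(a)\big)
$$
span $\Q(\cos2\pi/q)$ over $\Q$. So $\Lambda$ has finite index in $\mathcal O$.
There are only finitely many possibilities for the set $f(G)$. Hence there is an
integer $N=N(q)\ge1$ with $N\mathcal O\subset\Lambda$ in all cases.

Cut the cube of Step 1 into subcubes of a large constant side, and cut each
subcube into classes modulo $N\mathcal O$. If the side is large enough, there
are at most $\#U/2$ cells. Pairing characters whose eigenvalues lie in the same
cell, we get at least $\#U/4$ disjoint pairs $(\chi,\chi')$ for which
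$\lambda_{\chi'}-\lambda_\chi$ lies in a fixed finite subset of $N\mathcal O$. As
$f(0)=0$, there is a constant $J$ such that, for each of these pairs,
\begin{equation}\label{repair}
\lambda_{\chi'}-\lambda_\chi=f(b_1)+\dots+f(b_J)
\quad\text{for some }b_1,\dots,b_J\in G\;.
\end{equation}

\medskip
\noindent{\bf Step 3:} {\em Random new generators do this for many pairs at
once.}

Choose $a_1,\dots,a_J$ independently and uniformly in $G$, and put
$S'=S\cup\{\pm a_1,\dots,\pm a_J\}$. Call the choice {\em proper} if
$\#S'=\#S+2J$. Fix one of our pairs. Since $S$ is typical and only $o(n)$
elements have $2a=0$, with probability at least $(4q^2)^{-J}$ the choice is
proper and each $a_j$ is congruent to $b_j$ modulo $\ker\chi\cap\ker\chi'$. By
\eqref{repair}, the eigenvalues of $S'$ at $\chi$ and $\chi'$ are then equal.

The number of pairs made equal in this way is at most $n$ and has expectation
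$\gg n$. So for some $c_1>0$, with probability at least $c_1$ the choice is
proper and $S'$ has at most $m-c_1n$ distinct eigenvalues.

\medskip
\noindent{\bf Step 4:} {\em Comparison of $S'$ with $S$.}

Now let $S$ be random again. If $S$ is typical then $\#S'\le3pn$ for large $n$.
For any symmetric set $S_1$ with $\#S_1\le3pn$, summing over the possible
$a_1,\dots,a_J\in S_1$ gives
\begin{align*}
\PR(\text{proper},\ S'=S_1)
&\le\Big(\frac{\#S_1}n\Big)^J\Big(\frac{1-p}p\Big)^J\PR(S=S_1)\\
&\le3^J\,\PR(S=S_1)\;.
\end{align*}
Sum this over all such $S_1$ with at most $m-c_1n$ distinct eigenvalues. We
conclude that $S$ itself has this property with probability at least
$3^{-J}c_1-o(1)$.
\end{proof}

\end{document}
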